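\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}{Conjecture}
\numberwithin{equation}{section}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bF}{\mathbb F}
\newcommand{\sln}{\mathfrak{sl}(N)}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\HFK}{\widehat{\mathrm{HFK}}}
\DeclareMathOperator{\HKR}{HKR}
\DeclareMathOperator{\hy}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\wt}{wt}

\title{Torsion in the $\sln$-homology of knots\\ using foams and matrix factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we prove lower bounds for the torsion of the integral $\sln$-homology of an arbitrary knot $K$, for $N$ a power of a prime $p$.

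For $p=2$ we show that every nontrivial knot has a nonzero cyclic summand of order dividing $N$. This is the $\sln$ version of Shumakovitch's conjecture, which was known only for $N=2$. We also show that there are at least $(\det K-1)/4$ such summands. This bound is new for Khovanov homology as well, and is optimal up to a factor of two.

For every $p$ we bound the number of summands from below, linearly, by the Alexander polynomial at a $p$-th root of unity. In particular there is $p$-torsion whenever the $p$-fold cyclic branched cover of $K$ is not a homology sphere.
\end{abstract}

\noindent\textbf{Key-words:}\quad Khovanov-Rozansky homology, torsion, foam, matrix factorization, Alexander polynomial

\section{Introduction}

Khovanov's categorification of the Jones polynomial~\cite{Kh} is defined over the integers, and torsion showed up in the very first computations. Shumakovitch~\cite{Sh} conjectured that every nontrivial knot has $2$-torsion, and proved it for alternating knots. Gujral and Wang~\cite{GW} proved it for knots of unknotting number one. Very recently Cheng~\cite{Ch} proved it for all knots: he showed that there is always at least one summand $\bZ/2\bZ$.

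The $\mathfrak{sl}(3)$ polynomial was categorified with foams in~\cite{Kh3}, and the $\sln$ polynomial with matrix factorizations by Khovanov and Rozansky (KR) in~\cite{KR}. Mackaay, Sto\v si\'c and Vaz~\cite{MSV} then gave a construction with foams for all $N\geq4$. In his thesis~\cite{Vaz} Vaz conjectured that it is integral. Assuming this, he found $k$ summands $\bZ/N\bZ$ in the homology of the torus knot $T(2,2k+1)$. The integral theory $\HKR_N(K;\bZ)$ now exists, by work of Queffelec and Rose~\cite{QR} and of Robert and Wagner~\cite{RW}, and Joshua Wang~\cite{JoW} has studied it with coefficients modulo $N$. For $N>2$, however, we know of no published result which produces torsion for all nontrivial knots.

This paper has two goals. The first is to show that the torsion found by Vaz is a general phenomenon. The second is to say how much of it there must be. Throughout, $N\geq2$ is a power of a prime $p$. Write $\HKR_N(K;\bZ)$ as a sum of indecomposable cyclic groups and let
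\[
\tau_N(K)=\text{the number of finite summands whose order divides }N .
\]
We prove the following (Theorems~\ref{thm:two} and~\ref{thm:alex}).
\begin{enumerate}
\item If $p=2$ then $\tau_N(K)\geq1$ for \emph{every} nontrivial knot $K$. Thus torsion in $\sln$-homology detects the unknot for $N=2,4,8,\ldots$.
\item If $p=2$ then $\tau_N(K)\geq(\det K-1)/4$. In particular the Khovanov homology of every knot has at least $(\det K-1)/4$ summands $\bZ/2\bZ$.
\item For every $p$ and every $p$-th root of unity $\zeta$ we have $\tau_N(K)\geq(|\Delta_K(\zeta)|-1)/12$, and $\tau_N(K)\geq1$ if $\Delta_K(\zeta)\neq1$.
\end{enumerate}
Here $\Delta_K$ is the symmetric Alexander polynomial with $\Delta_K(1)=1$. Vaz's examples have $\tau_N=(\det K-1)/2$, so the second bound cannot be improved by more than a factor of two.

Our starting point is Cheng's idea of studying the third differential in a spectral sequence of Rasmussen~\cite{Ra} and Ballinger~\cite{Ba}. For $N=2$ he conjugates it by an operator made of reverse saddles, and concludes by means of knot Floer homology. We follow this plan for the first statement, and we quote his conjugation formula when $N=2$. His identification of the error term uses the description of resolutions by circles, which has no analogue for webs. We construct the required operators for all prime powers, in the corresponding characteristic, and identify the error term by evaluating on colourings. Two counting arguments then turn the resulting identities into lower bounds.

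We have not obtained everything one could hope for. We say nothing when $N$ is not a prime power, and for odd $p$ we say nothing about knots with $\Delta_K(e^{2\pi i/p})=1$. We also do not show that some summand has order exactly $N$.

\subsection*{Outline of the paper}
In Section~\ref{sec:KR} we review the integral theory and bound $\tau_N$ from below by the rank of an operator on reduced homology modulo $p$. In Section~\ref{sec:mf} we describe a model by matrix factorizations in characteristic $p$ and show that it agrees with foams. Section~\ref{sec:id} is the core of the paper, and contains the identities for the third differential. In Section~\ref{sec:torsion} we prove the theorems.

\section{Integral Khovanov-Rozansky homology}\label{sec:KR}

In this section we fix our conventions and relate torsion to a deformation in characteristic~$p$.

\subsection{Review of the foam construction}

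Let $K$ be the closure of a braid with $m$ strands and $n$ crossings. We mark the bottom of the first strand. Each crossing has two resolutions, the oriented smoothing and the double edge, related by the zip and the unzip.

Let $f$ be a monic polynomial of degree $N$. The foam evaluation of~\cite{RW} associates to each closed web a free module over the ring of coefficients of $f$, whose graded rank is the MOY polynomial. A dot has degree $2$. A dot $X$ on a simple edge satisfies $f(X)=0$, and dots $X,Y$ on the two edges entering a double edge satisfy $(f(X)-f(Y))/(X-Y)=0$. The hypercube of resolutions gives a complex whose homotopy type is a knot invariant~\cite{ETW}. For $f=X^N$ over $\bZ$ its homology is $\HKR_N(K;\bZ)$.

Setting the dot $x$ on the marked edge to zero gives the \emph{reduced complex} $\cC$, a finite free complex over $\bZ[a_1,\ldots,a_{N-1}]$, with
\[
f=X^N+a_{N-1}X^{N-1}+\cdots+a_1X .
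\]
Apart from the dots, the evaluation formula involves only differences of roots of $f$. It is therefore compatible with translations, and the unreduced complex is recovered from $\cC$ by substituting $f(X+x)$ for $f(X)$. In particular $\HKR_N(K;\bZ)$ is the homology of
\begin{equation}\label{eq:unred}
\cC\otimes\bZ[x]/(x^N),\qquad a_k\mapsto\binom Nk x^{N-k}.
\end{equation}

Let $M=M_N(K)$ be the homology of $\cC$ over $\bF_p$ with all $a_k=0$. Its graded Euler characteristic is the normalized $\sln$ polynomial. If $q^{2N}=1$ this polynomial takes the value $\Delta_K(q^2)$, by the skein relation. The derivative of the differential of $\cC$ with respect to $a_k$ induces an operator $\beta_k$ on $M$. We put
\[
r=\rank\beta_1 .
\]

\subsection{From the operator $\beta_1$ to torsion}

The next proof uses an integral lift of the operator $\partial/\partial x$ of~\cite{Sh,JoW}. For $N=2$ compare~\cite[Lemma 2.1]{Ch}.

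\begin{prop}\label{prop:tau}
We have $\tau_N(K)\geq r$.
\end{prop}

\begin{proof}
Let $\partial(x)=\sum_jx^j\partial_j$ be the differential of~\eqref{eq:unred}, before setting $x^N=0$. Since $N$ is a power of $p$, we have $\partial_j\equiv0\pmod p$ for $j>0$. By the chain rule and the equality $(N-k)\binom Nk=N\binom{N-1}k$, we have $\partial'(x)=N\delta$ for an integral operator $\delta$. Modulo $p$ the homology is $M[x]/(x^N)$, and $\delta$ acts on it as
\[
\sum_k\binom{N-1}kx^{N-1-k}\beta_k .
\]
The component from $M\oplus xM$ to $x^{N-2}M\oplus x^{N-1}M$ is triangular, with $-\beta_1$ twice on the diagonal. So this action has rank at least $2r$.

Define $\nabla(x^iv)=ix^{i-1}v$ for $0\leq i<N$. Then
\[
(\nabla\partial-\partial\nabla)(x^iv)=N\delta(x^iv)-Nx^{N-1}\partial_{N-i}v ,
\]
so $(\nabla\partial-\partial\nabla)/N$ is integral and congruent to $\delta$ modulo $p$. Decompose the complex into summands $\bZ$ and $\bZ\xrightarrow{s}\bZ$. The generators of the summands of the first kind, and of those of the second kind with $p\mid s$, form a basis of the homology modulo $p$. In this basis an entry of $(\nabla\partial-\partial\nabla)/N$ is divisible by $p$, unless its column is the source or its row is the target of a summand with $pN\nmid s$. There are $\tau_N(K)$ such summands. Hence the rank is at most $2\tau_N(K)$.
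\end{proof}

\section{A matrix factorization theory in characteristic $p$}\label{sec:mf}

In this section we work over $\bF_p[h]$, with $\deg h=2N-2$. Unless stated otherwise we take the \emph{additive} polynomial
\[
f(X)=X^N+hX .
\]
Let $\cC_h$ be the corresponding reduced complex. Additivity makes the KR factorizations very simple. For $N=2$ the model below is the one in~\cite[Section 3]{Ch}.

\subsection{The model}

Let $P=\bF_p[h,x_1,\ldots,x_n]$, with $\deg x_i=2$. We label the edges of the diagram by linear forms. Start at the marked edge with label $0$ and follow $K$, adding $x_i$ at the first visit to the $i$-th crossing and subtracting it at the second. If $y$ and $y'$ are the incoming labels at these two visits, put
\[
l_i=y'-y-x_i=\sum_jA_{ij}x_j,\qquad w_i=x_i^{N-1}+l_i^{N-1}+h .
\]
The matrix $A$ is the signed interlacement matrix of the crossings. It is antisymmetric with zero diagonal, and $l_i^N=\sum_jA_{ij}x_j^N$. Consequently
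\begin{equation}\label{eq:zero}
\sum_ix_il_i=0,\qquad\sum_ix_il_iw_i=0 .
\end{equation}
The oriented smoothing imposes $l_i=0$ on the labels, and the double edge imposes $x_il_i=0$.

To the $i$-th crossing we associate a free $P$-module with basis $o_0,o_1$ for the oriented smoothing and $b_0,b_1$ for the double edge. The subscript is the \emph{Koszul degree}, and $\kappa_i$ is the operator which multiplies by it. Define maps, zero on the basis vectors not listed, by
\begin{align*}
\psi_i&\colon o_1\mapsto o_0,\quad b_1\mapsto x_ib_0, &
\text{zip}&\colon o_0\mapsto x_ib_0,\quad o_1\mapsto-b_1,\\
\bar\psi_i&\colon o_0\mapsto x_io_1,\quad b_0\mapsto b_1, &
\text{unzip}&\colon b_0\mapsto o_0,\quad b_1\mapsto-x_io_1 .
\end{align*}
One of zip and unzip, according to the sign of the crossing, is the differential $D_i$. We call the other one $H_i$. Declare $o_0,b_1$ even and $o_1,b_0$ odd, and let $T$ be the graded tensor product over $P$ of these $n$ modules. Brackets always denote supercommutators. The operators $\psi_i,\bar\psi_i,D_i,H_i$ are odd and square to zero, and their only nonzero brackets are
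\begin{equation}\label{eq:cliff}
[\psi_i,\bar\psi_i]=x_i=[D_i,H_i].
\end{equation}
Put
\[
Q=\sum_i(l_i\psi_i+w_i\bar\psi_i),\qquad D=\sum_iD_i .
\]
By~\eqref{eq:zero} we have $Q^2=D^2=[Q,D]=0$. We grade $T$ by
\begin{equation}\label{eq:table}
\begin{array}{c|cccc}
\deg&o_0&o_1&b_0&b_1\\\hline
D_i=\text{zip}&N-1&0&N-3&0\\
D_i=\text{unzip}&N-1&0&N-1&2
\end{array}
\end{equation}
Then $D$, $H_i$ and $Q$ have degrees $0$, $2$ and $N+1$. The \emph{homological degree} is the height in the hypercube.

\subsection{The equivalence with foams}

For the moment let $f$ be any monic polynomial with simple roots and $f(0)=0$, over a Noetherian domain $O$ containing $\bF_p$. Let $R=O[X_1,\ldots,X_m]$. A resolution of the open braid defines a Bott-Samelson $R$-bimodule $B$. This is the ring generated by the variables on the simple edges, modulo conservation of their sum and $l_i=0$ or $x_il_i=0$ at each crossing. We write $X_j$ and $X_j'$ for the bottom and top variables.

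A \emph{colouring} is a point of $B$, over an algebraic closure of the fraction field of $O$, at which the following elements vanish:
\begin{equation}\label{eq:col}
X_1,\qquad X_j-X_j',\qquad f(X),\qquad\frac{f(X)-f(Y)}{X-Y}.
\end{equation}
Here $X$ runs over the simple edges in the third expression, and $X,Y$ run over the pairs entering a double edge in the fourth. So a colouring puts a root of $f$ on each simple edge of the closed web, with distinct roots at each double edge.

\begin{lem}\label{lem:kernel}
Let $\cV$ be a linear functor from Bott-Samelson bimodules to torsion-free $O$-modules, with $\cV(R)=R/(X_1,f(X_2),\ldots,f(X_m))$. Suppose that the elements~\eqref{eq:col} act as zero on $\cV(B)$. Then the kernel of
\[
\Hom(R,B)\to\cV(B),\qquad v\mapsto\cV(v)(1),
\]
consists of the bimodule maps $v$ such that $v(1)$ vanishes at every colouring.
\end{lem}

\begin{proof}
We may extend scalars to the algebraically closed field. Then $\cV(B)$ is a module over the ring of functions on the finite set of colourings. At a colouring, exactly one of $x_i,l_i$ vanishes at each double edge. So near that point $B$ is the graph of a permutation. This permutation preserves the sequence of colours and never crosses two strands of the same colour, so it is the identity. Thus $B$ is locally $R$, and the ideal $\{v(1)\}\subseteq B$ is locally all of $B$. If $v(1)$ vanishes at the colouring, then locally $v$ lies in the maximal ideal times $\Hom(R,B)$. Its image has zero component at that colouring.

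Conversely, suppose $v(1)$ is nonzero at some colouring. After completing $R$ at the sequence of colours, the local factor of $B$ just described splits off. Since $\Hom$ commutes with completion, there is $g\in\Hom(B,R)$ such that $gv(1)$ is nonzero at that sequence. Then $\cV(g)\cV(v)(1)\neq0$.
\end{proof}

Bimodule maps act on the foam modules, polynomials acting by dots, through the diagrammatic presentation of the Soergel category~\cite{EW,MV,QR}. So Lemma~\ref{lem:kernel} applies to the reduced foam modules. We now return to $f=X^N+hX$.

\begin{prop}\label{prop:equiv}
Up to overall shifts, $(\hy(T,Q),D)$ is isomorphic to $\cC_h$. In particular $\hy(T,Q)$ is free over $\bF_p[h]$. Moreover $\Hom(R,B)$ surjects onto the reduced foam module of each resolution.
\end{prop}

\begin{proof}
Let $\Phi=\sum_jX_j^{N+1}-h\sum_{j<k}X_jX_k$. Replacing two variables $y,y'$ by $y+x_i,y'-x_i$ changes $\Phi$ by $-x_il_iw_i$. Modulo $\sum_j(X_j-X_j')$ we can write
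\[
\Phi(X)-\Phi(X')=\sum_{j\geq2}\pi_j\,(X_j-X_j').
\]
Modulo the same relation the left side is invariant under translation of all variables, and we choose the $\pi_j$ to be invariant too. At $X=X'$ we have $\pi_j=f(X_j)-f(X_1)$. Let $\cV(B)$ be the homology of the tensor product of $B/X_1B$ with the Koszul factorizations $\{-\pi_j,X_j-X_j'\}$, $j\geq2$. This is functorial in $B$.

Consider the tensor product, over $P[X_2,\ldots,X_m]$, of these Koszul factorizations with the crossing factorizations of the open braid. Excluding the regular sequence $X_j-X'_j$ gives $T$. Excluding instead the regular sequence of the $l_i$ or $x_il_i$ gives the complex defining $\cV(B)$. Hence $\hy(T,Q)=\bigoplus_B\cV(B)$, and the zip and the unzip are induced by the usual bimodule maps $1\mapsto x_i$ and $1\mapsto1$.

We claim that $\cV(B)$ is free, with the graded rank of the reduced foam module, and is generated by the image of $\Hom(R,B)$. That image consists of classes of top Koszul degree. By the graded Nakayama lemma it suffices to treat $h=0$. Here we repeat the argument of Rasmussen~\cite[Section 5]{Ra}, which is valid over $\bF_p$. Take homology first with respect to the $X_j-X_j'$ and then with respect to the $\pi_j$. Tensoring with $\bF_p[X_1]/(X_1^N)$ gives the homology of the Hochschild homology of $B$ under its $\sln$ differential. This is additive in $B$ and invariant under cyclic permutation of tensor factors. The decompositions
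\[
B_sB_s\cong B_s\{1\}\oplus B_s\{-1\},\qquad B_sB_{s+1}B_s\oplus B_{s+1}\cong B_{s+1}B_sB_{s+1}\oplus B_s
\]
hold over any field. By Wu's induction~\cite{Wu} they reduce us to the case where the last strand meets no double edge or exactly one. Closing that strand then contributes the cone of multiplication by a polynomial monic in $X_m$, of degree $N$ or $N-1$ respectively. So the homology stays concentrated in top Koszul degree, and its graded dimension is multiplied by $[N]$ or $[N-1]$. These are the MOY rules. The Hochschild cycles of top degree are $\Hom(R,B)$, and the claim follows.

The elements~\eqref{eq:col} act as zero on $\cV(B)$. Indeed, $f$ is additive and $f(x_i)=[Q,\psi_i-l_i^{N-2}\bar\psi_i]$. At a double edge both $x_il_i$ and $w_i$ are null-homotopic, and the divided difference $(x_i+l_i)^{N-1}+h$ equals $w_i$ modulo $x_il_i$. By Lemma~\ref{lem:kernel}, $\cV(B)$ therefore embeds in the reduced foam module, naturally in $B$. Their graded ranks agree, so the embedding is onto.
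\end{proof}

\subsection{Comparison with Khovanov homology}

Let $p=2$. The degrees in $M_N(K)$ are even, so they fall into two classes modulo $4$. Let $\mu_N(K)$ be the smaller of the dimensions of these two parts. The following is a mod $2$ form of the deformation argument of Rose and Wedrich~\cite{RoW,We}.

\begin{lem}\label{lem:compare}
We have $\mu_N(K)\geq\mu_2(K)$.
\end{lem}

\begin{proof}
Let $N\geq4$. The last statement of Proposition~\ref{prop:equiv} holds for every $f$ with $f(0)=0$ in characteristic $2$, by the graded Nakayama lemma and base change. Take $f=X^N+X^2+hX$ over $O=\bF_2[[h]]$, with degrees taken modulo $4$. Its roots are simple, and exactly two of them, $0$ and $\theta$, lie in the maximal ideal. The reduced complex splits according to the values of the edge variables modulo $h$. These variables are null-homotopic, since $x_i$ is the bracket of the differential with the reverse saddle. So only the summand at the origin has homology.

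By Lemma~\ref{lem:kernel} the chain groups of that summand are the images of $\Hom(R,B)$ in the functions on colourings by $0$ and $\theta$. The same description holds for the reduced complex of the quadratic polynomial $X(X-\theta)$. Setting $h=0$, we find that the reduced homology for $X^N+X^2$ is $M_2(K)$, as a space with a relative grading modulo $4$. Finally, the deformation $X^N+a_2X^2$ gives a spectral sequence from $M_N(K)$ to this homology. It preserves degrees modulo $4$ because $\deg a_2=2N-4$.
\end{proof}

\section{The third differential}\label{sec:id}

In this section we show that, to first order in $h$, the grading modulo $p$ is the bracket of two square-zero operators.

\subsection{Some operators}

Let $\nu_i=0$ if $D_i$ is the zip and $\nu_i=1$ if it is the unzip. Define $\mathsf e_i=x_i\,\partial/\partial x_i+\wt_i$, where $\wt_i$ is diagonal with
\[
\wt_i(o_0)=\wt_i(o_1)=1-\nu_i,\qquad\wt_i(b_0)=0,\qquad\wt_i(b_1)=1 .
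\]
Then $\mathsf e_i$ commutes with $D$ and $\psi_i$, and $[\mathsf e_i,\bar\psi_i]=\bar\psi_i$. Inspection of the basis shows that the following quotients are well defined operators on $T$:
\[
\rho_i=x_i^{-1}H_i\bar\psi_i,\quad\rho_i'=x_i^{-1}H_i\psi_i,\quad J_i=x_i^{-1}H_i(\kappa_i-\nu_i),\quad Y_i=x_i^{-1}H_i\mathsf e_i .
\]
We also put
\[
\gamma_i=\psi_i-l_i^{N-2}\bar\psi_i,\quad u_i=\rho'_i-l_i^{N-2}\rho_i,\quad\lambda_i=(x_i^{N-1}+h)H_i,\quad z_i=x_il_i .
\]
From~\eqref{eq:cliff} we obtain the following brackets.
\begin{equation}\label{eq:brackets}
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c}
&[Q,\,\cdot\,]&[D,\,\cdot\,]\\\hline
\bar\psi_i&z_i&0\\
\gamma_i&f(x_i)&0\\
\lambda_i&0&f(x_i)\\
\rho_i&-l_iH_i&\bar\psi_i\\
u_i&-\lambda_i&\gamma_i\\
J_i&w_i\rho_i-l_i\rho'_i&\kappa_i-\nu_i\\
Y_j&H_j\sum_iA_{ij}\gamma_i+(l_j^{N-1}+h)\rho_j&\mathsf e_j
\end{array}
\end{equation}
For the last row use $[\mathsf e_j,Q]=x_j\sum_iA_{ij}\gamma_i+(w_j-x_j^{N-1})\bar\psi_j$, which holds because $N-1=-1$ in $\bF_p$.

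Regard the $z_i$ for a moment as independent variables, with sum $\sigma$. We have $\sum_jz_j(\sigma^{N-1}-z_j^{N-1})=0$. By exactness of the Koszul complex there is an alternating matrix $(c_{ij})$, homogeneous of degree $N-2$ in the $z_i$, with $\sum_ic_{ji}z_i=\sigma^{N-1}-z_j^{N-1}$. Substituting $z_i=x_il_i$ and using~\eqref{eq:zero}, we get
\begin{equation}\label{eq:c}
\sum_ic_{ji}z_i=-z_j^{N-1}.
\end{equation}
Define
\[
\Theta=\sum_{i<j}\bigl(A_{ij}x_i^{N-1}x_j^{N-1}+c_{ij}l_il_j\bigr)H_iH_j .
\]
This is a Frobenius twist of the operator $\sum_{i<j}A_{ij}H_iH_j$, versions of which appear in~\cite{GHM,Sa}. It has degree $4N$, and by~\eqref{eq:c}
\[
[D,\Theta]=-\sum_jl_j^Nx_j^{N-1}H_j+\sum_jz_j^{N-1}l_jH_j=0 .
\]
The exterior algebra $\mathcal K$ over $P$ on the $H_i$, with differential $[D,\,\cdot\,]$, is the Koszul complex of $x_1,\ldots,x_n$. It is exact in positive exterior degrees. Hence there is $\eta\in\mathcal K$, cubic in the $H_i$ and of degree $4N$, such that
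\begin{equation}\label{eq:eta}
[D,\eta]=\Theta,\qquad[Q,\eta]=0,\qquad\eta^2=0 .
\end{equation}

Now consider the odd operators
\begin{align*}
S&=\sum_{i<j}\bigl(A_{ij}u_i\lambda_j+c_{ij}\rho_i\,l_jH_j\bigr)-h\sum_{i,j}A_{ij}u_iH_j,\\
S_0&=\sum_{i<j}\bigl(A_{ij}\gamma_iu_j+c_{ij}\bar\psi_i\rho_j\bigr),\qquad
S_1=S_0-\sum_il_i^{N-1}J_i+h\sum_iY_i,
\end{align*}
and put
\begin{equation}\label{eq:Omega}
\Omega=[D,S_1]=-\sum_{i<j}\bigl(A_{ij}\gamma_i\gamma_j+c_{ij}\bar\psi_i\bar\psi_j\bigr)-\sum_il_i^{N-1}(\kappa_i-\nu_i)+h\sum_i\mathsf e_i .
\end{equation}

\begin{lem}\label{lem:tower}
Modulo $h^2$ we have $[Q,S]=-\Theta$ and $[Q,S_1]=[D,S]$. The operator $\widetilde\Omega=\Omega-h^2\,\partial/\partial h$ commutes with $Q$ on $T$ itself.
\end{lem}

\begin{proof}
The first identity follows from~\eqref{eq:brackets} on writing $x_i^{N-1}H_i=\lambda_i-hH_i$ in $\Theta$. Next,
\begin{align*}
[D,u_i\lambda_j]-[Q,\gamma_iu_j]&=f(x_j)u_i-f(x_i)u_j,\\
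[D,\rho_il_jH_j]-[Q,\bar\psi_i\rho_j]&=z_j\rho_i-z_i\rho_j .
\end{align*}
We sum these using $\sum_jA_{ij}f(x_j)=f(l_i)$ and~\eqref{eq:c}, and add the bracket of $D$ with the last term of $S$. This gives
\begin{align*}
[D,S]-[Q,S_0]&=\sum_i\bigl((f(l_i)-hl_i)u_i-z_i^{N-1}\rho_i\bigr)+h\sum_{i,j}A_{ij}H_j\gamma_i\\
&=\sum_i\bigl(l_i^{N-1}(l_i\rho_i'-w_i\rho_i)+h[Q,Y_i]-h^2\rho_i\bigr).
\end{align*}
Therefore $[Q,S_1]=[D,S]+h^2\sum_i\rho_i$, which proves the second identity. It also gives $[Q,\Omega]=-[D,[Q,S_1]]=-h^2\sum_i\bar\psi_i=[Q,h^2\partial/\partial h]$.
\end{proof}

\subsection{Evaluation on colourings}

\begin{lem}\label{lem:eval}
Let $N\geq3$. Then $\hy(T,Q)$ is concentrated in even degrees, and in Koszul degrees congruent to $n$ modulo $2$. There are $c\in\bF_p$ and a polynomial $g$ in the ideal $(x_1,\ldots,x_n)$ such that, for every homogeneous class $v\in\hy(T,Q)$,
\[
\widetilde\Omega v=h\bigl(\tfrac12\deg v+c\bigr)v+gv .
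\]
\end{lem}

\begin{proof}
Fix a resolution. As the homology is free over $\bF_p[h]$, a homogeneous class is zero as soon as it is zero at $h=-1$. At $h=-1$ the roots of $f$ form the field $\bF_N$, and the homology is supported on colourings. Fix a colouring and let $I$ be the set of crossings with $l_i\neq0$. These are double edges at which $x_i=0$ and $l_i^{N-1}=1$. At all other crossings the colours follow the oriented smoothing. So the diagram is a union of monochromatic closed curves, and curves of different colours cross exactly at $I$. In particular $|I|$ is even.

Let $\omega\in T$ be the tensor product of $b_0$ for $i\in I$, and of $o_1$ or $b_1$ for $i\notin I$. The entry of the $i$-th factorization with target in that basis vector is $x_il_i$, $x_iw_i$ or $w_i$ respectively. It vanishes at the colouring, and since $N\geq3$ its differential there is a nonzero multiple of $dx_i$. These $n$ entries are thus a regular system of parameters. Excluding them shows that the local homology is one-dimensional, and is detected by
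\[
\varphi(v)=\text{the coefficient of $\omega$ in $v$, evaluated at the colouring}.
\]
So a homogeneous class vanishes if all the functionals $\varphi$ vanish on it. The Koszul degree of $\omega$ is $n-|I|$, and $\deg\omega$ is even by~\eqref{eq:table}. This proves the first assertion.

We now apply $\varphi$ to the terms of~\eqref{eq:Omega}. The $c_{ij}$ vanish at the colouring, because the $z_i$ do and $N\geq3$. We have $\varphi\gamma_i=0$: at the colouring $\gamma_i$ equals $\psi_i$ if $i\notin I$, and is a multiple of $\bar\psi_i$ if $i\in I$. The middle sum contributes $-h\sum_{i\in I}\nu_i$ times $\varphi(v)$. Finally, $\sum_ix_i\partial/\partial x_i-h\,\partial/\partial h$ multiplies a homogeneous element of $P$ by half its degree. Altogether
\[
\varphi(\widetilde\Omega v)=h\Bigl(\tfrac12\deg v-\tfrac12\deg\omega+\sum_i\wt_i(\omega)-\sum_{i\in I}\nu_i\Bigr)\varphi(v).
\]
By~\eqref{eq:table}, a crossing outside $I$ contributes $1-\nu_i$ to the last three terms in the parentheses. A crossing in $I$ contributes $(1-\nu_i)+(1-N)/2-\nu_i$. Put $c=\sum_i(1-\nu_i)$. Since $|I|$ is even and $p\mid N$, the expression in parentheses is congruent modulo $p$ to
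\[
\tfrac12\deg v+c+\tfrac12|I|-\sum_{i\in I}\nu_i .
\]

It remains to write $h$ times the last two terms as the value of a form of degree $N-1$ in the $x_i$, independent of the resolution and of the colouring. The term $-h\sum_{i\in I}\nu_i$ is the value of $\sum_i\nu_il_i^{N-1}$. For odd $p$, the term $h|I|/2$ is the value of $-\frac12\sum_il_i^{N-1}$. For $p=2$ it is the value of
\[
\sum_iy_i^{N/2}\,l_i^{N/2-1},
\]
where $y_i$ is the label on the left incoming edge of the $i$-th crossing. Indeed, only crossings in $I$ contribute, as $N\geq4$. Closed plane curves have algebraic intersection number zero. So if the colours $a$ and $b$ cross $2k$ times, each of them enters from the left $k$ times. These crossings contribute $k(a^{N/2}+b^{N/2})(a+b)^{N/2-1}=k(a+b)^{N-1}=k$.
\end{proof}

\subsection{The identities}

Let $\Lambda=\bF_p[h]/(h^2)$ and $E=\hy(\cC_h\otimes\Lambda)$.

\begin{prop}\label{prop:main}
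There is a constant $c\in\bF_p$ such that the operator $\varepsilon=\frac12\deg+c$ on $E$ has the following properties.
\begin{enumerate}
\item There are $\Lambda$-linear operators $d$ and $\eta$ on $E$, of homological degrees $3$ and $-3$, such that $d$ lowers $\varepsilon$ by one, $\eta$ preserves $\varepsilon$, and
\[
d^2=\eta^2=0,\qquad d\eta+\eta d=-h\varepsilon,\qquad hd=0 .
\]
\item If $p=2$ there is an automorphism $\cE$ of $E$, commuting with $\varepsilon$, such that
\[
\cE^{-1}d\,\cE=d+h\varepsilon .
\]
\end{enumerate}
\end{prop}

\begin{proof}
The relation $hd=0$ follows from the others: $d$ commutes with $d\eta+\eta d$, while $d\varepsilon-\varepsilon d=d$.

For $N=2$, the differential $d$ and part 2 are given by~\cite[Proposition 2.3]{Ch}. The automorphism there is induced by a product of commuting involutions, each of the form $1$ plus a term of homological degree $-3$ and degree $8$ in our convention~\cite[(4.1) and Lemma 4.1]{Ch}. Let $\eta$ be its component of homological degree $-3$. Comparing components in $\cE^2=1$ and $d\cE=\cE(d+h\varepsilon)$ gives part 1.

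Let $N\geq3$ and work modulo $h^2$. Take a formal variable $t$ and consider the $t$-adic spectral sequence of the differential $Q+tD$ on $(T\otimes\Lambda)[t]$. By Proposition~\ref{prop:equiv} its first page is $\cC_h\otimes\Lambda$, and its second page is $E$. The second differential changes the parity of the Koszul degree, so it is zero by Lemma~\ref{lem:eval}. Let $d$ be the third differential. Explicitly, every class has a representative $v=v_0+tv_1+t^2v_2$ with $(Q+tD)v=t^3v'$, and $d[v_0]=[v']$. It has degree $-2(N+1)$, so it lowers $\varepsilon$ by one. Each $x_i=[D,H_i]$ acts as zero on $E$. By Lemma~\ref{lem:eval}, $\Omega$ therefore acts on $E$ as $h\varepsilon$.

By~\eqref{eq:eta} and Lemma~\ref{lem:tower},
\[
[\,Q+tD,\ \eta+tS-t^2S_1\,]=-t^3\Omega .
\]
So $\eta$ induces an operator on $E$, and applying this equation to $v$ gives $d\eta+\eta d=-h\varepsilon$. This proves part 1.

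Now let $p=2$. Then $\mathcal K$ is commutative and $\Theta^2=0$. Put $\eta_0=1$ and choose inductively homogeneous $\eta_j\in\mathcal K$, of exterior degree $3j$, with $[D,\eta_j]=\eta_{j-1}\Theta$. This is possible because the right side is a cycle. The finite sum $U=\sum_j\eta_j$ is invertible, its components have degrees divisible by $4N$, and
\[
U^{-1}(Q+tD)U=Q+tD+t\Theta .
\]
The operators $H_i,\rho_i,\rho'_i$ generate a commutative algebra, in which any product of two of them with the same index is zero. Let $G=\prod_s(1+ts)$, where $s$ runs over the summands in the definition of $S$. Each $s$ lowers the height at two different crossings, so $s^2=sQs=sDs=0$. By Lemma~\ref{lem:tower},
\[
G^{-1}(Q+tD+t\Theta)G=Q+tD+t^2[D,S]+t^3Z+O(t^4),\qquad Z=\sum_{s<s'}[[D,s],s'] .
\]
We claim that $Z$ is $Q$-exact. Each $s$ is a polynomial times a first factor $u_i$ or $\rho_i$, times a second factor $\lambda_j$, $l_jH_j$ or $hH_j$. The term $[[D_k,s],s']$ vanishes unless both first factors have index $k$, since $[D_k,H_k]=x_k$ is central and $H_k$ commutes with $\psi_k$ and $\bar\psi_k$. In that case it is a polynomial times $H_k$ times the two second factors. If it is nonzero, then the three indices are distinct and, as $h^2=0$, one of the second factors is $\lambda_j$ or $l_jH_j$. That factor is $Q$-exact by~\eqref{eq:brackets} and the others commute with $Q$. This proves the claim.

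A last conjugation by $1+t^2S_1$ turns the differential into $Q+tD+t^3(\Omega+Z)+O(t^4)$. Its spectral sequence has the same first two pages as before, and its third differential is $d+h\varepsilon$. The composite conjugation equals $U$ modulo $t$. So $U$ induces the required automorphism $\cE$.
\end{proof}

\section{Torsion}\label{sec:torsion}

In this section we deduce the lower bounds. By Proposition~\ref{prop:tau} it is enough to bound $r$.

The graded complex $\cC_h$ is homotopy equivalent to a sum of copies of $\bF_p[h]$ and of complexes $\bF_p[h]\xrightarrow{h^k}\bF_p[h]$ with $k\geq1$. Exactly $r$ of these have $k=1$, and we call them the \emph{short summands}. It follows that there are homogeneous decompositions
\begin{equation}\label{eq:dec}
E=V\oplus hV\oplus W,\qquad M=V\oplus W',
\end{equation}
where $V\oplus hV$ is free over $\Lambda$, $hW=0$, and $\dim W=\dim W'=2r$. Each short summand contributes two generators of adjacent homological degrees to $W$. It also contributes two generators to $W'$, with different values of $\varepsilon$. A subscript $k\in\bF_p$ will denote the eigenspace $\varepsilon=k$. Note that $h$ lowers $\varepsilon$ by one.

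\subsection{Powers of two}

Let $\mu(K)$ be the smaller of the dimensions of the parts of $\HFK(K;\bF_2)$ in even and in odd Alexander grading. As in~\cite{Ch} we use two results on knot Floer homology.
\begin{itemize}
\item There is a spectral sequence over $\bF_2$ from the reduced Khovanov homology of $K$ to $\HFK$ of its mirror image. Under it, half the relative quantum grading corresponds modulo $2$ to the relative Alexander grading (Nahm~\cite[Theorem 1.1 and Corollary 11.17]{Na}). Hence $\mu_2(K)\geq\mu(K)$.
\item If $K$ has genus $g>0$, then $\HFK(K)$ is nonzero in Alexander gradings $g$ (Ozsv\'ath and Szab\'o~\cite{OS}) and $g-1$ (Jiajun Wang~\cite[Theorem 1.1]{JiW}). Hence $\mu(K)\geq1$.
\end{itemize}

\begin{thm}\label{thm:two}
Let $N$ be a power of $2$ and let $K$ be a knot with crossing number $\operatorname{cr}(K)$. Then
\[
\tau_N(K)\geq\frac{3\,\mu(K)}{2\operatorname{cr}(K)+9}.
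\]
In particular, if $K$ is nontrivial then $\HKR_N(K;\bZ)$ has a nonzero cyclic summand of order dividing $N$. The group $\HKR_N(K;\bZ)$ is torsion-free if and only if $K$ is the unknot.
\end{thm}

\begin{proof}
By part 2 of Proposition~\ref{prop:main}, the maps $d$ and $d+h$ from $E_1$ to $E_0$ have the same rank. Since $hd=0$, both vanish on $hV_0$ and may be regarded as maps
\[
V_1\oplus W_1\to hV_1\oplus W_0 .
\]
Write the component of $d$ from $V_1$ to $hV_1$ as $h\alpha$. The endomorphism $\alpha$ of $V_1$ raises the homological degree by $3$. So $\alpha^\ell=0$ for $\ell=\lfloor\operatorname{cr}(K)/3\rfloor+1$, and $\alpha+1$ is invertible. Therefore, on $E_1$,
\[
\dim V_1\leq\rank(d+h)=\rank d\leq\rank\alpha+\dim W_1+\dim W_0=\rank\alpha+2r .
\]
Thus $\dim\ker\alpha\leq2r$, and $\dim V_1\leq2r\ell$. Each short summand contributes exactly one generator to $W'_1$. Using Lemma~\ref{lem:compare} we obtain
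\[
\mu(K)\leq\mu_2(K)\leq\mu_N(K)\leq\dim V_1+r\leq(2\ell+1)\,r .
\]
The theorem follows from Proposition~\ref{prop:tau}. The homology of the unknot is $\bZ[x]/(x^N)$, which has no torsion.
\end{proof}

\subsection{The Alexander polynomial}

\begin{thm}\label{thm:alex}
Let $N$ be a power of a prime $p$, let $\zeta$ be a $p$-th root of unity and let $K$ be a knot. Then
\[
\tau_N(K)\geq\frac{|\Delta_K(\zeta)|-1}{12},
\]
and $\tau_N(K)\geq1$ if $\Delta_K(\zeta)\neq1$. If $p=2$ then
\[
\tau_N(K)\geq\frac{\det K-1}4 .
\]
\end{thm}

\begin{proof}
Regard $E$ as a complex with differential $\eta$, graded by the parity of the homological degree. For $k\in\bF_p$ consider the chain maps
\[
E_k/hE_{k+1}\xrightarrow{\ h\ }hE_k\hookrightarrow E_{k-1}\cap\ker h .
\]
By~\eqref{eq:dec}, as graded vector spaces, the middle term is $V_k$, the first map is onto with kernel $W_k$, and the second has cokernel $W_{k-1}$. Since $hd=0$, the operator $d$ maps the left term to the right term. If $k\neq0$, part 1 of Proposition~\ref{prop:main} says that $-d/k$ is a null-homotopy of the composite.

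So in $\hy(hE_k,\eta)$ the image of the first map lies in the kernel of the second. By the long exact sequences, the cokernel of the first is a subquotient of $W_k$ and the kernel of the second is a subquotient of $W_{k-1}$, both with parity reversed. Writing $\chi$ for the Euler characteristic, we get
\begin{equation}\label{eq:chi}
|\chi(V_k)|\leq\dim\hy(hE_k,\eta)\leq\dim W_k+\dim W_{k-1}\qquad(k\neq0).
\end{equation}
Summing over $k\neq0$ and adding $\dim W'$ gives $\sum_{k\neq0}|\chi(M_k)|\leq6r$. On the other hand $\sum_k\chi(M_k)=1$, and $\sum_k\chi(M_k)\zeta^k=\zeta^c\Delta_K(\zeta)$ for some $c$. Hence
\begin{equation}\label{eq:final}
|\zeta^c\Delta_K(\zeta)-1|\leq2\sum_{k\neq0}|\chi(M_k)|\leq12r ,
\end{equation}
which proves the first inequality.

If $\tau_N(K)=0$ then $r=0$ and $\Delta_K(\zeta)=\zeta^{-c}$. This number is real, so it equals $1$ for odd $p$. For $p=2$ the knot is trivial by Theorem~\ref{thm:two}. This proves the second assertion.

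Finally let $p=2$. Only $k=1$ occurs in~\eqref{eq:chi}, and $W_1\oplus W_0=W$ has dimension $r$ in each homological parity. So $\hy(hE_1,\eta)$ has dimension at most $r$ in each parity, and $|\chi(V_1)|\leq r$. As $\dim W'_1=r$, we get $|\chi(M_1)|\leq2r$. The first inequality in~\eqref{eq:final}, with $\zeta=-1$, now gives $\det K-1\leq4r$.
\end{proof}

\begin{cor}
If the $p$-fold cyclic branched cover of $K$ is not an integral homology sphere, then $\HKR_N(K;\bZ)$ has $p$-torsion for every power $N$ of $p$. If $\Delta_K\neq1$, the same conclusion holds for all but finitely many primes $p$.
\end{cor}

\begin{proof}
By Fox's formula the first homology of the cover has order $\prod_{\zeta^p=1}|\Delta_K(\zeta)|$. For the second statement note that $\Delta_K-1$ has finitely many roots.
\end{proof}

These results and the computation in~\cite{Vaz} suggest the following.

\begin{conj}
For every $N\geq2$, every prime $p$ dividing $N$ and every nontrivial knot $K$, the group $\HKR_N(K;\bZ)$ has $p$-torsion.
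\end{conj}

\end{document}
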